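\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,float,url,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\renewcommand{\arraystretch}{1.15}

\title{Skew braces of size $p^2q$: a short enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the enumeration of the skew braces of size $p^2q\neq 12$ by additive and multiplicative group, which is due to Acri and Bonatto and, for $q=2$, to Crespo. Such a skew brace is determined by three actions on a normal Sylow subgroup. For $p>q$ the main constraint on these actions is one quadratic equation, and for $q>p$ it is solved by averaging. The abelian and non-abelian types are treated together. As an application, we recover the formulas conjectured by Bardakov, Neshchadim and Yadav.
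\end{abstract}

\maketitle

\section{Introduction}

Drinfeld \cite{Drinfeld} asked for the set-theoretical solutions of the Yang--Baxter equation, that is, for the maps $r:X\times X\to X\times X$ with
\[
(r\times id)(id\times r)(r\times id)=(id\times r)(r\times id)(id\times r).
\]
The non-degenerate solutions are governed by the braces of Rump \cite{Rump} and by the skew braces of Guarnieri and Vendramin \cite{GV}. A \emph{skew brace} is a set $B$ with an additive group structure $(B,+)$ and a multiplicative one $(B,\circ)$, linked by the identity
\[
a\circ(b+c)=a\circ b-a+a\circ c .
\]
It is a \emph{brace}, or is of \emph{abelian type}, when $(B,+)$ is abelian.

Let $p$ and $q$ be distinct primes. Acri and Bonatto enumerated the skew braces of size $p^2q$ in \cite{AB1} (abelian type) and \cite{AB2} (non-abelian type, $q>2$, $p^2q\neq12$). Crespo \cite{Crespo} treated size $2p^2$, and Dietzel \cite{Dietzel} treated the braces with $q>p+1$. The proof in \cite{AB2} lists the regular subgroups of the holomorph of each group, separately for each possible image in the automorphism group. Campedel, Caranti and Del Corso \cite{CCD1,CCD2} gave a second proof for $p>2$, by means of gamma functions. It also proceeds group by group, and it counts Hopf--Galois structures as well.

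The purpose of this paper is to prove the whole enumeration by one short argument.

\begin{theorem}\label{main}
Let $p,q$ be distinct primes with $p^2q\neq12$, and let $A$ and $G$ be groups of size $p^2q$. The number of isomorphism classes of skew braces with additive group $A$ and multiplicative group $G$ is the entry in row $A$ and column $G$ of the tables indicated below. It is zero if there is no such entry.
\end{theorem}

\begin{center}
\begin{tabular}{l|c|c}
 & Tables & Section\\ \hline
$p=1\pmod q$ & \ref{tab:small}, \ref{tab:big} & \ref{sec:split}\\
$p>q$ and $p\neq1\pmod q$ & \ref{tab:inert} & \ref{sec:inert}\\
$q>p$ & \ref{tab:q} & \ref{sec:q}
\end{tabular}
\end{center}

In Section \ref{sec:conj} we add up the entries and obtain \cite[Conjecture 4.1]{BNY}, first proved in \cite[Theorem 7.1]{AB2}. Our numbers are those of \cite{AB1,AB2,Crespo}, apart from a misprint. In Table 1 of the arXiv version of \cite{AB2}, the entry $3(q+2)$ should read $4(q+1)$. The latter value is the one given by the detailed table in \cite[\S3.5]{AB2} and by \cite{CCD2}.

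We split a skew brace into two Sylow subbraces, one of which is an ideal $V$. The other acts on $V$ by additive conjugation, by the $\lambda$-map and by multiplicative conjugation. For $p>q$ these actions are generated by three maps $T,M,S$. Apart from commutation rules, the skew brace identity amounts to
\[
S^2-(M+N)S+MN=0,\qquad N=TM .
\]
On a common eigenvector of $T$ and $M$ the left side factors, and the largest table reduces to counting pairs of lines in a plane. We need neither holomorphs nor the automorphism groups of the groups of size $p^2q$. The only classification results we quote are the list of these groups and the list of the four braces of size $p^2$.

Several ingredients have precedents. Lemma \ref{sylow}(2),(3) is Truman's Sylow theorem \cite[Theorem 2.1]{Truman}, with essentially his proof; he used it to shorten the classification in size $pq$. Triples of actions are standard in the extension theory of skew braces \cite{Nishant,NY}. The closest result to Proposition \ref{admissible} is Crespo's description of coprime extensions \cite[\S2]{Crespo26}, which is applied there to size $p^2q^2$ with a cyclic normal Sylow subgroup. It uses an auxiliary cocycle on $V$. When $V$ acts by inner automorphisms, a quadratic relation for this cocycle appears in \cite[Lemma 2.23]{CCD1}. Lemma \ref{dichotomy} is a case of a theorem of Crespo, Gil-Mu\~noz, Rio and Vela \cite{CGRV}; see also Kohl \cite{Kohl}. We prove what we need of these results. The simplification comes from taking $S$ itself as the unknown in place of the cocycle, and from the way of counting that this allows.

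\section{Preliminaries}

Throughout, $p$ and $q$ are distinct primes and $p^2q\neq12$. We write $a'$ for the inverse of $a$ in $(B,\circ)$ and put $\lambda_a(b)=-a+a\circ b$. The skew brace identity says exactly that every $\lambda_a$ is additive, and then $\lambda:(B,\circ)\to\Aut(B,+)$ is a homomorphism. A \emph{subbrace} is a subgroup for both operations. An \emph{ideal} is a subbrace that is normal for both and is invariant under every $\lambda_a$. A skew brace is \emph{trivial} if its operations coincide, as they always do in prime size.

\begin{proposition}\cite[Proposition 2.4]{Bachiller}\label{psquare}
There are four braces of size $p^2$: the trivial braces $\Z_{p^2}$ and $\Z_p^2$, and
\[
K=\Z_{p^2}\ \text{ with }\ u\circ v=u+v+puv,\qquad
E=\Z_pe_1\oplus\Z_pe_2\ \text{ with }\ u\circ v=u+v+u_2v_2e_1 .
\]
If $p>2$, the two groups of each brace are isomorphic. If $p=2$, then $(K,\circ)\cong\Z_2^2$ and $(E,\circ)\cong\Z_4$.
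\end{proposition}

The automorphisms of these braces are the additive automorphisms that preserve the bilinear map $u\circ v-u-v$. Thus $\Aut(K)$ consists of the $p$ multiplications by elements of $1+p\Z_{p^2}$, and $\Aut(E)$ consists of the maps $e_1\mapsto z^2e_1$, $e_2\mapsto ke_1+ze_2$ with $z\neq0$. For $p>2$ the functions
\begin{equation}\label{xy}
x(u)=u_1-\tfrac12u_2^2,\qquad y(u)=u_2
\end{equation}
define an isomorphism $(E,\circ)\to\Z_p^2$. Composition with the above automorphism sends $x$ to $z^2x+ky$ and $y$ to $zy$.

In a group of size $p^2q$ the Sylow subgroup for the larger prime is normal. Otherwise Sylow's congruence would give $q>p$ and $q\mid p+1$, so that $p^2q=12$. Hence the group is a semidirect product of its Sylow subgroups. Two such products are isomorphic exactly when the actions agree up to isomorphisms of the two factors. This gives the usual lists of groups \cite[Proposition 21.17]{BNV}, which we recall at the start of each section.

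\subsection{Skew braces and triples of actions}

\begin{lemma}\label{sylow}
Let $B$ be a skew brace of size $p^2q$.
\begin{enumerate}
\item The Sylow subgroup $V$ of $(B,+)$ for the larger prime is an ideal.
\item If $Q\leq(B,\circ)$, $H\leq(B,+)$ and $b\in B$ satisfy $Q\circ b=b+H$, then $b'\circ Q\circ b$ is a subbrace.
\item $B$ has a subbrace $C$ of size $|B|/|V|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subgroup $V$ is characteristic in $(B,+)$, hence $\lambda$-invariant. So it is also a Sylow subgroup of $(B,\circ)$, where it is again normal.

(2) Since $b+H=b\circ\lambda_b^{-1}(H)$, we have $b'\circ Q\circ b=\lambda_b^{-1}(H)$.

(3) Let $\ell$ be the smaller prime and let $Q$ be a Sylow $\ell$-subgroup of $(B,\circ)$. Through $\lambda$, it permutes the Sylow $\ell$-subgroups of $(B,+)$. Their number is prime to $\ell$, so $Q$ fixes one of them, say $H$. Then $a\circ(b+H)=a\circ b+H$ for $a\in Q$, so $Q$ permutes the cosets of $H$. It fixes one coset $b+H$ for the same reason. Comparing sizes gives $Q\circ b=b+H$, and (2) applies.
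\end{proof}

We keep the letters $V$ and $C$ from now on. Both groups of $V$ and both groups of $C$ are abelian. The formulas
\[
T_c(v)=c+v-c,\qquad M_c(v)=\lambda_c(v),\qquad S_c(v)=c\circ v\circ c'\qquad(c\in C,\ v\in V)
\]
define homomorphisms
\begin{equation}\label{triple}
T:(C,+)\to\Aut(V,+),\qquad M:(C,\circ)\to\Aut(V,+),\qquad S:(C,\circ)\to\Aut(V,\circ).
\end{equation}
We have $(B,+)=(V,+)\rtimes_T(C,+)$ and $(B,\circ)=(V,\circ)\rtimes_S(C,\circ)$. With $N_c=T_cM_c$ and $D_c=N_cS_c^{-1}$,
\begin{equation}\label{glue}
c\circ v=c+M_cv=N_cv+c,\qquad v\circ c=c\circ S_c^{-1}v=D_cv+c .
\end{equation}

Conversely, take braces $V,C$ of these sizes and any triple \eqref{triple}. Form the two semidirect products and identify their underlying sets by $c\circ v=c+M_cv$. This gives a set with two group structures in which \eqref{glue} holds. We call the triple \emph{admissible} if the result is a skew brace.

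\begin{proposition}\label{admissible}
A triple is admissible if and only if, for all $c,d\in C$ and $u\in V$,
\begin{gather}
M_cT_dM_c^{-1}=T_{\lambda_c(d)},\tag{A}\label{A}\\
T_c\lambda_u=\lambda_uT_c\quad\text{and}\quad M_c\lambda_uM_c^{-1}=\lambda_{S_cu}\quad\text{on }V,\tag{B}\label{B}\\
D_{c+d}u=D_cu+T_c(D_du-u).\tag{C}\label{C}
\end{gather}
\end{proposition}

\begin{proof}
If $\lambda_a$ is additive, then $a\circ b\circ z=a\circ b+\lambda_a\lambda_b(z)$, that is, $\lambda_{a\circ b}=\lambda_a\lambda_b$. So we only have to decide when $\lambda_c$ and $\lambda_u$ are additive, for $c\in C$ and $u\in V$. A map $f$ of the additive semidirect product to itself is additive exactly when three conditions hold: it is additive on $C$ and on $V$, it satisfies $f(d+v)=f(d)+f(v)$, and it satisfies $f(d)+f(v)-f(d)=f(T_dv)$.

We have $c\circ(d+v)=c\circ d\circ M_d^{-1}v=c\circ d+M_cv$. Hence $\lambda_c(d+v)=\lambda_c(d)+M_cv$. The first two conditions hold for $\lambda_c$, and the third is \eqref{A}.

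Put $w=S_d^{-1}u$. Then $u\circ(d+v)=d\circ w\circ M_d^{-1}v=d+M_dw+M_d\lambda_wM_d^{-1}v$, and $d+M_dw=u\circ d$. Hence
\[
\lambda_u(d+v)=\lambda_u(d)+M_d\lambda_wM_d^{-1}v,\qquad \lambda_u(d)=(D_du-u)+d .
\]
The three conditions for $\lambda_u$ are therefore \eqref{C}, the second half of \eqref{B} and the first half of \eqref{B}.
\end{proof}

\begin{remark}\label{iso}
(i) Identify $C$ with $B/V$. Both groups of $V$ are abelian, so replacing $c$ by another element $c\circ u$ of its coset leaves $T_c$ and $S_c$ unchanged. It replaces $M_c$ by $M_c\lambda_u$. Thus, \emph{if $V$ is trivial}, the triple does not depend on the choice of $C$. Since isomorphisms preserve $V$, the isomorphism classes then correspond to the orbits of $\Aut(V)\times\Aut(C)$ on the admissible triples.

(ii) If $T=1$, then \eqref{C} says that $c\mapsto D_cu-u$ is a homomorphism between groups of coprime sizes. So \eqref{C} is equivalent to $S=M$ in this case.

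(iii) The lists in \cite{AB2} are sorted by $|\ker\lambda|$. We do not need this number, but it can be read off the triple. As $\ker\lambda$ is normal in $(B,\circ)$, it is the product of its intersections with $C$ and $V$. These are $\{c:M_c=1,\ \lambda_c|_C=1\}$ and $\{u:\lambda_u|_V=1,\ D_cu=u\text{ for all }c\}$.
\end{remark}

\subsection{The quadratic equation}\label{sub:marking}

Suppose that $p>q$. Then $p$ is odd, $|V|=p^2$, and $C$ is the trivial brace $\Z_q$. A \emph{marking} of $B$ is a generator $c$ of $C=B/V$; isomorphisms of marked skew braces must preserve it. Given a marking, we write $T,M,N,S$ for $T_c,M_c,N_c,S_c$. A triple is now a choice of $T,M\in\Aut(V,+)$ and $S\in\Aut(V,\circ)$ with $T^q=M^q=S^q=1$. The map $S$ need not be additive, and sums of maps $V\to V$ are taken pointwise.

\begin{lemma}\label{quadratic}
Such a triple is admissible if and only if $TM=MT$, condition \eqref{B} holds for the generator $c$, and
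\begin{equation}\tag{Q}\label{Q}
S^2-(M+N)S+MN=0 .
\end{equation}
\end{lemma}

\begin{proof}
Condition \eqref{A} reads $TM=MT$, and \eqref{B} passes from $c$ to its multiples. Condition \eqref{C} expresses that $\lambda_u$ is additive on the cyclic group $C$, so it suffices to impose it on the pairs $(c,kc)$. It then says that
\[
D_{(k+1)c}-TD_{kc}=N^{k+1}S^{-k-1}-TN^kS^{-k}=TN^k(M-S)S^{-k-1}
\]
does not depend on $k$. Two consecutive values agree exactly when $N(M-S)=(M-S)S$, which is \eqref{Q}.
\end{proof}

Replacing $c$ by $kc$ raises $T,M,S$ to the power $k$. Fix a non-abelian additive group $V\rtimes_{T_0}\Z_q$, and call a marking \emph{normalized} if $T$ is conjugate to $T_0$ in $\Aut(V,+)$. A normalized marking always exists. If $T_0^k$ is conjugate to $T_0$ and $k\neq1$, then $V$ is not cyclic and the $k$-th power exchanges the two eigenvalues of $T_0$. This forces $k=-1$, $q>2$ and $\det T_0=1$. These are the groups called $\G_{-1}$ and $\G_F$ below.

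For every other non-abelian additive group the normalized marking is unique, so it suffices to count normalized marked skew braces. For $\G_{-1}$ and $\G_F$ we must count their orbits under the involution
\[
\iota:(T,M,S)\longmapsto(T^{-1},M^{-1},S^{-1}).
\]

\section{Skew braces of size $p^2q$ with $p=1\pmod q$}\label{sec:split}

Let $g\in\Z_p^\times$ have order $q$. The groups of size $p^2q$ are $\Z_{p^2q}$, $\Z_p^2\times\Z_q$, one non-abelian group $\Z_{p^2}\rtimes\Z_q$, and
\[
\G_j=\Z_p^2\rtimes_{\diag(g,g^j)}\Z_q\qquad(j\in\Z_q).
\]
The only repetitions are $\G_j\cong\G_{1/j}$. We use the name $\G_{-1}$ only for $q>2$. Tables \ref{tab:small} and \ref{tab:big} are the sums of the numbers in Propositions \ref{cyclic}, \ref{trivial} and \ref{nontrivial}, which cover the four possibilities for $V$.

\begin{table}[H]
\centering\small
\begin{tabular}[t]{c|c|c}
$+\backslash\circ$ & $\Z_{p^2q}$ & $\Z_{p^2}\rtimes\Z_q$\\ \hline
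$\Z_{p^2q}$ & $2$ & $1$\\
$\Z_{p^2}\rtimes\Z_q$ & $4$ & $2(q-1)$
\end{tabular}
\qquad
\begin{tabular}[t]{c|c|c|c}
$+\backslash\circ$ & $\Z_p^2\times\Z_2$ & $\G_1$ & $\G_0$\\ \hline
$\Z_p^2\times\Z_2$ & $2$ & $1$ & $2$\\
$\G_0$ & $2$ & $2$ & $8$\\
$\G_1$ & $5$ & $5$ & $p+10$
\end{tabular}
\medskip
\caption{The case $p=1\pmod q$. Left: cyclic Sylow $p$-subgroups, any $q$. Right: non-cyclic Sylow $p$-subgroups, $q=2$.}\label{tab:small}

\begin{tabular}{c|c|c|c|c}
$+\backslash\circ$ & $\Z_p^2\times\Z_q$ & $\G_1$ & $\G_{-1}$ & $\G_j$, $j\neq\pm1$\\ \hline
$\Z_p^2\times\Z_q$ & $2$ & $1$ & $1+\delta$ & $1+\delta$\\
$\G_0$ & $2$ & $2(q-1)$ & $2q$ & $4q$\\
$\G_k$, $k\neq0,\pm1$ & $4$ & $4(q-1)$ & $4(q+1)$ & $8(q+1)$\\
$\G_1$ & $5$ & $3q-1$ & $2(q+1)+2(q-2)\delta$ & $4(q+1)+2(q-2)\delta$\\
$\G_{-1}$ & $3$ & $2(q-1)$ & $3q+p-1$ & $4q+p+2$
\end{tabular}
\medskip
\caption{The case $p=1\pmod q$ with non-cyclic Sylow $p$-subgroups and $q>2$. Here $\delta=1$ if the multiplicative group is isomorphic to $\G_2$, and $\delta=0$ otherwise.}\label{tab:big}
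\end{table}

An automorphism of $\Z_p^2$ of order dividing $q$ is diagonalizable, with eigenvalues $g^{s_1},g^{s_2}$. We call $s_1,s_2\in\Z_q$ its \emph{exponents}. The pairs $(s_1,s_2)$ that define $\G_j$ are the non-zero multiples of $(1,j)$ and $(j,1)$. They lie on $n_j$ lines through the origin of $\Z_q^2$, where $n_j=1$ if $j^2=1$ and $n_j=2$ otherwise. We shall use the following fact twice.
\begin{itemize}
\item[$(*)$] An affine line of $\Z_q^2$ that misses the origin meets every line through the origin exactly once, except for the parallel one, which it does not meet.
\end{itemize}

\subsection{Skew braces with $V$ cyclic}

\begin{proposition}\label{cyclic}
The skew braces with $V=\Z_{p^2}$ or $V=K$ are counted by the left part of Table \ref{tab:small}.
\end{proposition}

\begin{proof}
If $V$ is trivial, \eqref{B} is empty. If $V=K$, it says that $S$ acts trivially on $K/pK$. Since $(K,\circ)$ is cyclic, $S$ then has order dividing $p$, so \eqref{B} means $S=1$. In both cases $T,M,N,S$ are $q$-th roots of unity in $\Z_{p^2}$, and \eqref{Q} reads $(S-M)(S-N)=0$. Distinct $q$-th roots of unity differ by a unit. So \eqref{Q} says that $M=S$ or $M=T^{-1}S$.

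These triples give pairwise non-isomorphic marked skew braces, by Remark \ref{iso}(i), because $M$ is determined by its residue modulo $p$. For a fixed $T\neq1$ we get $2+2$ classes with $S=1$ and $2(q-1)$ with $S\neq1$. For $T=1$ we get $1+1$ classes with $S=1$, and the triples with $S\neq1$ differ only by the marking.
\end{proof}

\subsection{Skew braces with $V$ the trivial brace $\Z_p^2$}

Here \eqref{B} is empty, and the classes of marked skew braces are the admissible triples of matrices up to simultaneous conjugation. The commuting matrices $T$ and $M$ have a basis $\phi_1,\phi_2$ of common row eigenvectors, say $\phi_iT=g^{t_i}\phi_i$ and $\phi_iM=g^{m_i}\phi_i$. Multiplying on the left by $\phi_i$, we see that \eqref{Q} is equivalent to
\begin{equation}\label{factored}
\phi_i\,(S-g^{m_i})(S-g^{m_i+t_i})=0\qquad(i=1,2).
\end{equation}

Fix $S$, with exponents $s_1,s_2$, and call $m_i$ the \emph{label} of the line $\langle\phi_i\rangle$. Condition \eqref{factored} concerns each line separately.
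\begin{itemize}
\item If the line is an eigenline of $S$ with exponent $s$, it says $m_i\in\{s,s-t_i\}$. This allows $w_i$ labels, where $w_i=1$ if $t_i=0$ and $w_i=2$ otherwise.
\item Any other line is called \emph{generic}. For such a line it says $\{m_i,m_i+t_i\}=\{s_1,s_2\}$. This allows $\epsilon_i$ labels, where $\epsilon_i$ is the number of signs for which $t_i=\pm(s_1-s_2)$.
\end{itemize}

\begin{lemma}\label{lines}
Fix the conjugacy classes of $T\neq1$ and of $S$. The number of classes of admissible triples is
\begin{center}
\begin{tabular}{c|c|c}
 & $s_1=s_2$ & $s_1\neq s_2$\\ \hline
$t_1\neq t_2$ & $w_1w_2$ & $2w_1w_2+2w_1\epsilon_2+2\epsilon_1w_2+(p-2)\epsilon_1\epsilon_2$\\
$t_1=t_2$ & $3$ & $4+2\epsilon_1$ if $q>2$, \quad $p+6$ if $q=2$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
We count the pairs $(T,M)$ up to conjugation by the centralizer $Z$ of $S$. If $S$ is scalar, $Z$ is transitive on the ordered pairs of distinct lines. Otherwise $Z$ fixes the two eigenlines and, modulo scalars, permutes the $p-1$ generic lines regularly. On the ordered pairs of distinct lines it then has two orbits of each of the kinds (eigenline, eigenline), (eigenline, generic) and (generic, eigenline), and $p-2$ orbits of the kind (generic, generic).

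If $t_1\neq t_2$, a pair $(T,M)$ is the same as an ordered pair of distinct labelled lines. This gives the first row.

Let $t_1=t_2=t\neq0$, so that only $M$ has to be chosen. If $S$ is scalar, the exponents of $M$ lie in $\{s_1,s_1-t\}$, which gives $3$ classes. Suppose that $S$ is not scalar. There are $4$ admissible matrices $M$ that preserve both eigenlines of $S$. Any other $M$ has two distinct labels and a generic eigenline, with label $m$ say. Each eigenline of $S$ allows the label $m$ and exactly one other. So there are $2\epsilon_1$ classes with exactly one generic line. Two generic lines with distinct labels require $\epsilon_1=2$. This happens exactly when $q=2$, and it gives $p-2$ further classes.
\end{proof}

\begin{proposition}\label{trivial}
The numbers of skew braces with $V=\Z_p^2$ trivial are
\begin{center}
\begin{tabular}{c|c|c|l}
$+\backslash\circ$ & $\Z_p^2\times\Z_q$ & $\G_1$ & $\G_j$, $j\neq1$\\ \hline
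$\Z_p^2\times\Z_q$ & $1$ & $1$ & $1$\\
$\G_0$ & $2$ & $2(q-1)$ & $2qn_j$\\
$\G_k$, $k\neq0,\pm1$ & $4$ & $4(q-1)$ & $4(q+1)n_j$\\
$\G_1$ & $3$ & $3(q-1)$ & $2qn_j$ if $q>2$, \quad $p+6$ if $q=2$\\
$\G_{-1}$ & $3$ & $2(q-1)$ & $4q+p+2$ if $j\neq-1$, \quad $3q+p-1$ if $j=-1$
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
If $T=1$, then $M=S$ by Remark \ref{iso}(ii). There is one skew brace for each conjugacy class of subgroups $\langle S\rangle$, that is, one for each multiplicative group.

For the additive group $\G_k$, $k\in\Z_q$, we normalize $(t_1,t_2)=(1,k)$ and sum Lemma \ref{lines} over the classes of $S$. The first column comes from $S=1$ and the second from the other $q-1$ scalars. For $j\neq1$ the group $\G_j$ comes from $n_j(q-1)/2$ non-scalar classes. The sum of $\epsilon_i$ over these classes is the number of ordered pairs $(s_1,s_2)$ that define $\G_j$ and satisfy $s_1-s_2=t_i$. By $(*)$ it is $n_j$ if $t_i\neq0$. We obtain the following numbers of normalized marked skew braces.
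\begin{center}
\begin{tabular}{l|c|c|c}
 & each scalar $S$ & each non-scalar $S$ & sum for $\G_j$, $j\neq 1$\\ \hline
$k=0$ \ (so $\epsilon_2=0$) & $2$ & $4+2\epsilon_1$ & $2qn_j$\\
$k\neq0,\pm1$ \ (so $\epsilon_1\epsilon_2=0$) & $4$ & $8+4\epsilon_1+4\epsilon_2$ & $4(q+1)n_j$\\
$k=1$, $q>2$ & $3$ & $4+2\epsilon_1$ & $2qn_j$\\
$k=1$, $q=2$ & $3$ & $p+6$ & $p+6$\\
$k=-1$, $q>2$ \ (so $\epsilon_1=\epsilon_2\leq1$) & $4$ & $8+(p+6)\epsilon_1$ & $(4q+p+2)n_j$
\end{tabular}
\end{center}
By \S\ref{sub:marking}, this proves every row of the statement except the last.

For the last row we count the classes fixed by $\iota$. Take $T=\diag(g,g^{-1})$, so that $M$ is diagonal. Up to scalars, the matrices that conjugate $T$ to $T^{-1}$ are $J=\left[\begin{smallmatrix}0&z\\1&0\end{smallmatrix}\right]$ with $z\neq0$. They conjugate $M$ to $M^{-1}$ exactly when $m_2=-m_1$. As $q$ is odd, $S$ can be conjugate to $S^{-1}$ only if $\det S=1$. In that case
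\[
JSJ^{-1}=\begin{bmatrix}S_{22}&zS_{21}\\ z^{-1}S_{12}&S_{11}\end{bmatrix},\qquad
S^{-1}=\begin{bmatrix}S_{22}&-S_{12}\\-S_{21}&S_{11}\end{bmatrix}.
\]
So a class is fixed exactly when $\det S=1$, $m_2=-m_1$, and $S_{12},S_{21}$ are both zero or both non-zero.

If both are zero, then $S=\diag(g^s,g^{-s})$ and $m_1\in\{s,s-1\}$. This gives two fixed classes for each $s\in\Z_q$. If both are non-zero, both lines are generic. Then $\det S=1$ forces $\{s_1,s_2\}=\{\pm\frac12\}$ and $m_2=-m_1=\frac12$, and all $p-2$ such classes are fixed. Hence there are $2$ fixed classes with abelian multiplicative group, $2q+p-4$ with multiplicative group $\G_{-1}$, and no others. For these two groups the numbers of orbits are
\[
\tfrac12(4+2)=3\qquad\text{and}\qquad\tfrac12\big((4q+p+2)+(2q+p-4)\big)=3q+p-1 .
\]
For the other groups the number of marked classes is halved.
\end{proof}

\subsection{Skew braces with $V=E$}

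\begin{lemma}\label{Elemma}
If $V=E$, then $T$ is a scalar $g^t$. The classes of marked skew braces with $V=E$ correspond bijectively to the quadruples $(t,m,s_1,s_2)\in\Z_q^4$ such that
\[
s_2\in\{m,m+t\}\qquad\text{and}\qquad s_1-s_2\in\{m,m+t\}.
\]
The exponents of $S$ on $(E,\circ)$ are $s_1,s_2$.
\end{lemma}

\begin{proof}
On $E$ we have $\lambda_u=\left[\begin{smallmatrix}1&u_2\\0&1\end{smallmatrix}\right]$. By \eqref{B}, the diagonalizable matrix $T$ commutes with these matrices, so $T=g^t$. Also $M$ normalizes them, so it preserves $\langle e_1\rangle$. After applying an automorphism of $E$ we may assume that $M=\diag(g^{m_1},g^{m})$. In the coordinates \eqref{xy}, condition \eqref{B} now says that $S$ has the form
\[
xS=g^{s_1}x+by,\qquad yS=g^{s_2}y,\qquad\text{where } m_1=m+s_2 .
\]

Composition with $S$ is a linear operator on the functions $V\to\Z_p$. As before, \eqref{Q} is equivalent to \eqref{factored}, now for the coordinate functions $\phi_1=x+\frac12y^2$ and $\phi_2=y$, with $m_2=m$ and $t_1=t_2=t$. The condition on $\phi_2$ is $s_2\in\{m,m+t\}$. It gives $2s_2\in\{m_1,m_1+t\}$, so the term $y^2$ drops out of the condition on $\phi_1$. What remains is
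\[
x\,(S-g^{m_1})(S-g^{m_1+t})=0 .
\]
For $b=0$ this says $s_1-s_2\in\{m,m+t\}$. So the admissible triples with $b=0$ are given by the quadruples in the statement. The quadruple is an invariant of the marked skew brace, by Remark \ref{iso}(i). Indeed, it records eigenvalues on $\langle e_1\rangle$ and on $E/\langle e_1\rangle$, and every $\lambda_u$ acts trivially on both.

It remains to show that $b=0$ for a suitable choice of $C$. Suppose that $b\neq0$. Then $x$ is not an eigenvector, so $s_1\neq s_2$ and $\{s_1,s_2\}=\{m_1,m_1+t\}$. Subtracting $s_2$ gives $0\in\{m,m+t\}$. Thus every $v=ke_2$ is fixed by $M$ or by $N$. By \eqref{glue}, the set $C\circ v$ is accordingly $C+v=v+(-v+C+v)$ or $v+C$. By Lemma \ref{sylow}(2) we may replace $C$ by $v'\circ C\circ v$.

This keeps $T$ and $S$ and replaces $M$ by $\lambda_v^{-1}M\lambda_v$, whose eigenvectors are $e_1$ and $e_2-ke_1$. In this basis $x$ becomes $x+ky$, and $b$ becomes $b+k(g^{s_2}-g^{s_1})$. This vanishes for a suitable $k$.
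\end{proof}

\begin{proposition}\label{nontrivial}
Two skew braces with $V=E$ are of abelian type, and their multiplicative groups are $\Z_p^2\times\Z_q$ and $\G_2$. All the others have additive group $\G_1$. Of these, $2$ have multiplicative group $\Z_p^2\times\Z_q$, and $2n_j+2(q-2)\delta$ have multiplicative group $\G_j$, where $\delta=1$ if $\G_j\cong\G_2$ and $\delta=0$ otherwise.
\end{proposition}

\begin{proof}
If $t=0$, then $(s_1,s_2)=(2m,m)$, and a change of marking reduces $m$ to $0$ or $1$. Otherwise we normalize $t=1$. For each $s\in\Z_q$ there are four quadruples with $s_2=s$, and their pairs $(s_1,s_2)$ are
\[
(2s,s),\quad(2s,s),\quad(2s+1,s),\quad(2s-1,s).
\]
The first two families give the abelian group twice and $\G_2$ exactly $2(q-1)$ times. By $(*)$, each of the last two gives $\G_j$ exactly $n_j-\delta$ times.
\end{proof}

\section{Skew braces of size $p^2q$ with $p>q$ and $p\neq1\pmod q$}\label{sec:inert}

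Here $q$ is odd. A non-abelian group exists only if $p=-1\pmod q$. It is then $\G_F=\F_{p^2}\rtimes_\zeta\Z_q$, where $\zeta\in\F_{p^2}^\times$ has order $q$ and acts by multiplication. We write $\bar v=v^p$, so that $\bar\zeta=\zeta^{-1}$.

\begin{table}[H]
\centering\small
\begin{tabular}{c|c|c|c}
$+\backslash\circ$ & $\Z_{p^2q}$ & $\Z_p^2\times\Z_q$ & $\G_F$\\ \hline
$\Z_{p^2q}$ & $2$ & $0$ & $0$\\
$\Z_p^2\times\Z_q$ & $0$ & $2$ & $1$\\
$\G_F$ & $0$ & $2$ & $p+2q-4$
\end{tabular}
\medskip
\caption{The case $p>q$, $p\neq1\pmod q$. The last row and column occur only for $p=-1\pmod q$.}\label{tab:inert}
\end{table}

\begin{proposition}
If $p>q$ and $p\neq1\pmod q$, the skew braces of size $p^2q$ are counted by Table \ref{tab:inert}.
\end{proposition}

\begin{proof}
The trivial triple gives one skew brace for each of the four braces $V$. If $V$ is cyclic, there is no other triple, since $q\nmid p(p-1)$. If $V=E$, then $T$ and $M$ are triangular by \eqref{B}. So they are trivial for the same reason, and $S=1$ by Remark \ref{iso}(ii). Hence a non-trivial triple requires $V$ to be the trivial brace $\Z_p^2$ and $q$ to divide $|GL_2(p)|$, that is, $q\mid p+1$. If $T=1$, then $S=M$, and we get one more brace, with multiplicative group $\G_F$.

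Now let $V=\F_{p^2}$ and $T=\zeta$. The centralizer of $T$ is $\F_{p^2}^\times$, so $M=\mu$ and $N=\nu=\zeta\mu$ are powers of $\zeta$. Write $S(v)=av+b\bar v$ with $a,b\in\F_{p^2}$. Its trace is $a+\bar a$. Its determinant $a\bar a-b\bar b$ is a $q$-th root of unity in $\Z_p$, hence equal to $1$. Conjugation by $z\in\F_{p^2}^\times$ fixes $\mu$ and $a$, and it multiplies $b$ by $z/\bar z$, which is an arbitrary element of norm $1$. So the pair $(\mu,a)$ is a complete invariant of the marked class.

We have $S^{-1}(v)=\bar av-b\bar v$. Conjugating $(T^{-1},M^{-1},S^{-1})$ by $v\mapsto\bar v$ therefore gives a triple with the same $T$, $\mu$ and $a$. Thus $\iota$ fixes every class, and it only remains to count the pairs $(\mu,a)$.

If $b=0$, then \eqref{Q} says $a\in\{\mu,\nu\}$. This gives $2q$ classes, two of which have $S=1$. Let $b\neq0$. By the Cayley--Hamilton theorem, \eqref{Q} reads
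\[
(a+\bar a-\mu-\nu)S(v)+(\mu\nu-1)v=0\qquad(v\in V).
\]
Since $S$ is not a multiplication, this means $\mu\nu=1$ and $a+\bar a=\mu+\nu$. The first equation determines $\mu$ and gives $\nu=\bar\mu\neq\mu$. The second has $p$ solutions $a$. We need $b\bar b=a\bar a-1\neq0$, which excludes exactly $a=\mu$ and $a=\bar\mu$. For the other $p-2$ values a suitable $b$ exists, and $S$ has order $q$ because its eigenvalues are $\mu,\bar\mu$. Altogether $(2q-2)+(p-2)$ classes have $S\neq1$.
\end{proof}

\section{Skew braces of size $p^2q$ with $q>p$}\label{sec:q}

The groups of size $p^2q$ are now
\[
\cH_i=\Z_q\rtimes\Z_{p^2}\quad(i=1,p,p^2),\qquad \cL_i=\Z_q\rtimes\Z_p^2\quad(i=1,p),
\]
where the action has image of size $i$. Each exists exactly when $i\mid q-1$. The abelian ones are $\cH_1$ and $\cL_1$.

\begin{table}[H]
\centering\small
\begin{tabular}[t]{c|c|c|c|c|c}
$+\backslash\circ$ & $\cH_1$ & $\cH_p$ & $\cH_{p^2}$ & $\cL_1$ & $\cL_p$\\ \hline
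$\cH_1$ & $2$ & $p$ & $p$ & $0$ & $0$\\
$\cH_p$ & $2p$ & $2p(p-1)$ & $2p(p-1)$ & $0$ & $0$\\
$\cH_{p^2}$ & $2$ & $2(p-1)$ & $2p(p-1)$ & $0$ & $0$\\
$\cL_1$ & $0$ & $0$ & $0$ & $2$ & $4$\\
$\cL_p$ & $0$ & $0$ & $0$ & $4$ & $6p-4$
\end{tabular}
\qquad
\begin{tabular}[t]{c|c|c|c|c|c}
$+\backslash\circ$ & $\cH_1$ & $\cH_2$ & $\cH_4$ & $\cL_1$ & $\cL_2$\\ \hline
$\cH_1$ & $1$ & $1$ & $1$ & $1$ & $2$\\
$\cH_2$ & $2$ & $2$ & $2$ & $2$ & $4$\\
$\cH_4$ & $2$ & $2$ & $4$ & $0$ & $0$\\
$\cL_1$ & $1$ & $1$ & $1$ & $1$ & $1$\\
$\cL_2$ & $2$ & $2$ & $2$ & $2$ & $4$
\end{tabular}
\medskip
\caption{The case $q>p$, for $p>2$ (left) and $p=2$ (right). Rows and columns whose index does not divide $q-1$ are to be deleted.}\label{tab:q}
\end{table}

Here $V$ is the trivial brace $\Z_q$ and $|C|=p^2$. The maps $T,M,S$ are characters, by which we mean homomorphisms to $\Z_q^\times$.

\begin{lemma}\label{dichotomy}
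A triple is admissible if and only if $T$ is a character of both groups of $C$ and $M\in\{S,T^{-1}S\}$.
\end{lemma}

\begin{proof}
Condition \eqref{B} is empty. Since $c\circ d=c+\lambda_c(d)$, condition \eqref{A} says that $T$ is also a character of $(C,\circ)$. Then $D=TMS^{-1}$ is one too, so its average $\kappa=p^{-2}\sum_{d\in C}D_d$ is $1$ or $0$. Averaging \eqref{C} over $d$ gives $D_c=\kappa+(1-\kappa)T_c$. Hence $D=1$ or $D=T$. Conversely, both satisfy \eqref{C}.
\end{proof}

\begin{proposition}
If $q>p$, the skew braces of size $p^2q$ are counted by Table \ref{tab:q}.
\end{proposition}

\begin{proof}
By Lemma \ref{dichotomy} and Remark \ref{iso}(i), we must count the orbits of $\Aut(C)$ on the pairs $(T,S)$, and count twice those with $T\neq1$. The condition on $T$ is that it kills $pK$ if $C=K$, and $e_1$ if $C=E$. In the matrices below, the rows correspond to the order $1,p,p^2$ of $T$ and the columns to the order of $S$, as far as these orders occur. We claim that the numbers of orbits are
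\[
\begin{array}{lll}
\Z_{p^2}:\ \begin{bmatrix}1&1&1\\1&p-1&p-1\\1&p-1&p(p-1)\end{bmatrix},&
K,\ p>2:\ \begin{bmatrix}1&p-1&p-1\\p-1&(p-1)^2&(p-1)^2\end{bmatrix},&
K,\ p=2:\ \begin{bmatrix}1&2\\1&2\end{bmatrix},\\[22pt]
\Z_p^2:\ \begin{bmatrix}1&1\\1&p\end{bmatrix},&
E,\ p>2:\ \begin{bmatrix}1&3\\1&2(p-1)\end{bmatrix},&
E,\ p=2:\ \begin{bmatrix}1&1&1\\1&1&1\end{bmatrix}.
\end{array}
\]

Let $C=\Z_{p^2}$, and let $\varphi$ be Euler's function. There are $\varphi(i)\varphi(j)$ pairs of orders $(i,j)$, and each orbit has size $\varphi(\max(i,j))$. So there are $\varphi(\min(i,j))$ orbits.

Let $C=\Z_p^2$. We count pairs of linear forms up to $GL_2(p)$. The non-zero forms make up one orbit. Two non-zero forms are either independent (one orbit) or proportional ($p-1$ orbits).

Let $C=K$ and $p>2$. Both groups are cyclic. The characters of order at most $p$ factor through $K/pK$, so $\Aut(K)$ fixes them. This group has size $p$ and acts freely on the $p(p-1)$ faithful characters $S$.

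Let $C=E$ and $p>2$. Writing characters additively, we have $T=\alpha y$ and $S=\beta x+\gamma y$. The automorphisms act by $(\alpha,\beta,\gamma)\mapsto(z\alpha,z^2\beta,z\gamma+k\beta)$. For $\beta=0$ we count the pairs $(\alpha,\gamma)$ up to a scalar, which gives $\left[\begin{smallmatrix}1&1\\1&p-1\end{smallmatrix}\right]$. For $\beta\neq0$ we can make $\gamma=0$. There are then $2$ orbits with $\alpha=0$, according to whether $\beta$ is a square, and $p-1$ orbits with $\alpha\neq0$, according to the value of $\beta/\alpha^2$.

Let $p=2$ and $C=K$ or $E$. There is one character $T$ of each of the orders $1$ and $2$, and $\Aut(C)$ has size $2$. On $(K,\circ)\cong\Z_2^2$ it exchanges two non-trivial characters and fixes the third. On $(E,\circ)\cong\Z_4$ it acts by inversion, so there is one orbit of characters of each order.

This proves the claim. The additive group of $B$ is determined by $(C,+)$ and the order of $T$. The multiplicative group is determined by $(C,\circ)$ and the order of $S$. We double all rows but the first, place the matrices according to Proposition \ref{psquare}, and add. The result is Table \ref{tab:q}.
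\end{proof}

The proof of Theorem \ref{main} is complete.

\section{The conjecture of Bardakov, Neshchadim and Yadav}\label{sec:conj}

Let $s(n)$ be the number of isomorphism classes of skew braces of size $n$.

\begin{theorem}[{\cite[Conjecture 4.1]{BNY}, \cite[Theorem 7.1]{AB2}}]
For a prime $q\geq5$ we have
\[
s(4q)=\begin{cases}29&\text{if }q=3\pmod4,\\43&\text{if }q=1\pmod4.\end{cases}
\]
For primes $p,q$ with $q>p+1>3$ we have
\[
s(p^2q)=\begin{cases}4&\text{if }p\nmid q-1,\\2p^2+7p+8&\text{if }p\mid q-1\text{ and }p^2\nmid q-1,\\6p^2+6p+8&\text{if }p^2\mid q-1.\end{cases}
\]
\end{theorem}

\begin{proof}
The entries of the right part of Table \ref{tab:q} add up to $43$. Without the row and column of $\cH_4$ they add up to $29$. In the left part, the entries with both indices equal to $1$ add up to $4$. Allowing the index $p$ adds
\[
p+2p+2p(p-1)+4+4+(6p-4)=2p^2+7p+4 .
\]
Allowing the index $p^2$ adds a further $p+2+2(p-1)+4p(p-1)=4p^2-p$.
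\end{proof}

\begin{thebibliography}{99}

\bibitem{AB1}
E.~Acri and M.~Bonatto.
\newblock Skew braces of size $p^2q$ I: abelian type.
\newblock {\em Algebra Colloq.}, 29, 2022. arXiv:2004.04291.

\bibitem{AB2}
E.~Acri and M.~Bonatto.
\newblock Skew braces of size $p^2q$ II: non-abelian type.
\newblock arXiv:2004.04232, 2020.

\bibitem{Bachiller}
D.~Bachiller.
\newblock Classification of braces of order $p^3$.
\newblock {\em J. Pure Appl. Algebra}, 219(8):3568--3603, 2015.

\bibitem{BNY}
V.~G. Bardakov, M.~V. Neshchadim, and M.~K. Yadav.
\newblock Computing skew left braces of small orders.
\newblock {\em Internat. J. Algebra Comput.}, 30(4):839--851, 2020.

\bibitem{BNV}
S.~R. Blackburn, P.~M. Neumann, and G.~Venkataraman.
\newblock {\em Enumeration of finite groups}.
\newblock Cambridge Tracts in Mathematics 173, Cambridge University Press, 2007.

\bibitem{CCD1}
E.~Campedel, A.~Caranti, and I.~Del Corso.
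\newblock Hopf--Galois structures on extensions of degree $p^2q$ and skew braces of order $p^2q$: the cyclic Sylow $p$-subgroup case.
\newblock {\em J. Algebra}, 556:1165--1210, 2020.

\bibitem{CCD2}
E.~Campedel, A.~Caranti, and I.~Del Corso.
\newblock Hopf--Galois structures on extensions of degree $p^2q$ and skew braces of order $p^2q$: the elementary abelian Sylow $p$-subgroup case.
\newblock {\em New York J. Math.}, 30:93--186, 2024.

\bibitem{Crespo}
T.~Crespo.
\newblock Hopf Galois structures on field extensions of degree twice an odd prime square and their associated skew left braces.
\newblock {\em J. Algebra}, 565:282--308, 2021.

\bibitem{Crespo26}
T.~Crespo.
\newblock Skew braces of size $p^2q^2$. The cyclic Sylow $q$-subgroup case.
\newblock arXiv:2609.24655, 2026.

\bibitem{CGRV}
T.~Crespo, D.~Gil-Mu\~noz, A.~Rio, and M.~Vela.
\newblock Determining skew left braces of size $np$.
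\newblock arXiv:2302.13098, 2023.

\bibitem{Dietzel}
C.~Dietzel.
\newblock Braces of order $p^2q$.
\newblock {\em J. Algebra Appl.}, doi:10.1142/S0219498821501401.

\bibitem{Drinfeld}
V.~G. Drinfeld.
\newblock On some unsolved problems in quantum group theory.
\newblock In {\em Quantum groups (Leningrad, 1990)}, Lecture Notes in Math. 1510, pages 1--8. Springer, 1992.

\bibitem{GV}
L.~Guarnieri and L.~Vendramin.
\newblock Skew braces and the Yang--Baxter equation.
\newblock {\em Math. Comp.}, 86(307):2519--2534, 2017.

\bibitem{Kohl}
T.~Kohl.
\newblock Regular permutation groups of order $mp$ and Hopf Galois structures.
\newblock {\em Algebra Number Theory}, 7, 2013.

\bibitem{Nishant}
Nishant.
\newblock Extensions and Well's type exact sequence of skew braces.
\newblock arXiv:2112.10343, 2021.

\bibitem{NY}
Nishant and M.~K. Yadav.
\newblock Cohomology, extensions and automorphisms of skew braces.
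\newblock arXiv:2102.12235, 2021.

\bibitem{Rump}
W.~Rump.
\newblock Braces, radical rings, and the quantum Yang--Baxter equation.
\newblock {\em J. Algebra}, 307(1):153--170, 2007.

\bibitem{Truman}
P.~J. Truman.
\newblock Analogues of Sylow's first theorem, Cauchy's theorem, and Hall's theorem for skew braces.
\newblock arXiv:2606.18414, 2026.

\end{thebibliography}

\end{document}
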